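\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{A shooting proof of the existence of cohomogeneity one metrics
with prescribed Ricci curvature and boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be the region bounded by two principal orbits of a cohomogeneity
one action. A theorem of Pulemotov gives conditions on invariant tensor
fields $T$ and $R$ under which $M$ carries a metric with Ricci curvature
$T$ and boundary metric $R$. We give a short proof of this theorem. With
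the principal curvatures of the orbits as unknowns, the equation becomes
a first-order system free of constraints, and a sign argument in a cube
produces the solution. The proof also removes the hypothesis on the
derivative of $T$ and weakens the one on~$R$.
\\~\\
{\bf Keywords:} prescribed Ricci curvature, cohomogeneity one, shooting
method.
\\~\\
{\bf 2020 Mathematics Subject Classification:} 53C21, 34B15, 58J32.
\end{abstract}

\section{Introduction}

Given a symmetric $(0,2)$-tensor field $T$ on a manifold $M$, one may ask
for a Riemannian metric $G$ such that
\begin{align}\label{PRC}
\Ric(G)=T.
\end{align}
DeTurck~\cite{DT81} solved this problem near any interior point at which
$T$ is nondegenerate. Many of the known global results assume symmetry;
see~\cite{RH84,CD94,BK} and the survey~\cite{BP21}. When $M$ has a
boundary, it is natural to prescribe the metric $G_{\partial M}$ that $G$
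induces there. Pulemotov~\cite[Theorem~2.2]{AP16} proved a global
existence theorem for this Dirichlet problem on a thin region between two
principal orbits of a cohomogeneity one manifold. The corresponding
problem for Einstein metrics was later solved by Buttsworth~\cite{TB18},
who used degree theory.

The only proof of Pulemotov's theorem known to us is the original one. It
writes $G=h^2(r)\,dr\otimes dr+G_r$ and replaces the normal component
of~\eqref{PRC} with a differential equation for $h$, derived from the
contracted Bianchi identity. An approximate solution of the new system is
constructed and then corrected by means of Schauder's theorem in a
function space. Finally, the Bianchi identity is used again to recover
the discarded component.

We avoid all of these steps. The Gauss equation expresses $h^{-2}$ through
$T$, the orbit metric and the principal curvatures. We take this
expression as the \emph{definition} of $h$. What remains of~\eqref{PRC}
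is a first-order system for the orbit metric and the principal
curvatures, and no derivatives of $T$ occur in it. On a short interval,
a principal curvature that starts at $\pm\epsilon$ keeps its sign, so the
corresponding component of the metric overshoots or undershoots its
target. The intermediate value theorem in $n$ variables finishes the
proof.

The ingredients have a history. The Gauss relation appears
in~\cite{AP16}, where it is imposed on a single orbit to fix the initial
value of $h$; see in particular~\cite[Proposition~3.9]{AP16}. Buttsworth
and Krishnan~\cite[Section~2]{BK} record it as an auxiliary formula for
$h^2$, while evolving $h$ by the Bianchi identity. Near singular orbits,
Verdiani and Ziller~\cite{VZ} handle the normal component of~\eqref{PRC}
by a reparametrisation. The idea of solving a constraint for the lapse
function is familiar in general relativity~\cite{BSW62}, and shooting is
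a classical method. Our contribution is to combine these two ideas in
variables that make the Dirichlet problem elementary.

\section{Main results}

We work in the setting of~\cite{AP16}. Let $\mathcal G$ be a compact Lie
group and $\mathcal H$ a closed subgroup with
$D=\dim\mathcal G/\mathcal H\ge2$. Put
\begin{align*}
M=[0,\sigma]\times\mathcal G/\mathcal H,\qquad\sigma>0,
\end{align*}
and write $r$ for the coordinate on $[0,\sigma]$. Fix an
$\Ad(\mathcal G)$-invariant scalar product $Q$ on the Lie algebra of
$\mathcal G$. The $Q$-orthogonal complement $\mathfrak p$ of the Lie
algebra of $\mathcal H$ serves as the tangent space of
$\mathcal G/\mathcal H$ at the base point.

\begin{hypothesis}\label{hyp}
There is an orthogonal splitting
$\mathfrak p=\mathfrak p_1\oplus\cdots\oplus\mathfrak p_n$ into
irreducible $\mathcal H$-modules, no two of which are isomorphic.
\end{hypothesis}

Let $d_i=\dim\mathfrak p_i$, and let $Q_i$ be the invariant tensor field
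on $\mathcal G/\mathcal H$ given by the restriction of $Q$ to
$\mathfrak p_i$, extended by zero. All sums below run from $1$ to $n$. By
Schur's lemma, every invariant symmetric $(0,2)$-tensor field on
$\mathcal G/\mathcal H$ is a linear combination of the $Q_i$. Thus the
invariant metrics and their Ricci curvatures have the form
\begin{align*}
g_x=\sum_ix_i^2Q_i,\qquad\Ric(g_x)=\sum_i\lambda_i(x)\,x_i^2Q_i,
\qquad x\in(0,\infty)^n.
\end{align*}
The only property of the functions $\lambda_i$ that the proofs require is
smoothness. The scalar curvature of $g_x$ is
$S(x)=\sum_id_i\lambda_i(x)$.

The data of the problem are the tensor field
\begin{align*}
T=dr\otimes dr+\sum_i\phi_i(r)\,Q_i,
\end{align*}
where $\phi=(\phi_1,\ldots,\phi_n):[0,\sigma]\to\mathbb R^n$ is smooth,
and the metric $R$ on $\partial M$ that equals $g_a$ at $r=0$ and $g_b$
at $r=\sigma$. The $\phi_i$ may have any signs. Let
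$\alpha,\omega_1,\omega_2$ be positive numbers with
\begin{align}\label{bounds}
|\phi_i(r)|\le\alpha,\qquad\omega_1\le a_i,b_i\le\omega_2,\qquad
i=1,\ldots,n,~r\in[0,\sigma].
\end{align}
We regard $\mathcal G$, $\mathcal H$ and $Q$ as fixed, and all constants
may depend on them. Here is the main theorem of~\cite{AP16}.

\begin{theorem}[Pulemotov]\label{thm_main}
There are functions $\rho_0:(0,\infty)^2\to(0,\infty)$ and
$\sigma_0:(0,\infty)^5\to(0,\infty)$, not depending on $T$ or $R$, with
the following property. Suppose that, for some $c_1,c_2>0$ and all $i$
and $r$,
\begin{gather}
|\phi_i'(r)|\le c_1\sigma,\qquad|a_i-b_i|\le c_2\sigma^2,\qquad
\sigma<\sigma_0(\alpha,\omega_1,\omega_2,c_1,c_2),\label{small}\\
\sum_kd_k\bigg(\max\{\phi_k(r),0\}
+\frac{\omega_2^2}{\omega_1^2}\min\{\phi_k(r),0\}\bigg)
>\rho_0(\omega_1,\omega_2).\label{large}
\end{gather}
Then there is a $\mathcal G$-invariant Riemannian metric $G$ on $M$ with
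$\Ric(G)=T$ and $G_{\partial M}=R$.
\end{theorem}

We will obtain it from a stronger statement. This one puts no restriction
on $\phi'$ and allows $a-b$ to be of order $\sigma$ instead of
$\sigma^2$.

\begin{theorem}\label{thm_strong}
For all $\alpha,\omega_1,\omega_2,\delta>0$, there is a number
$\kappa=\kappa(\alpha,\omega_1,\omega_2,\delta)>0$ with the following
property. If~\eqref{bounds} holds and, for all $i$ and $r$,
\begin{align}\label{strong}
\sum_kd_k\frac{\phi_k(r)}{a_k^2}\ge S(a)+\delta,\qquad
|a_i-b_i|\le\kappa\sigma,\qquad\sigma\le\kappa,
\end{align}
then there is a $\mathcal G$-invariant Riemannian metric $G$ on $M$ with
$\Ric(G)=T$ and $G_{\partial M}=R$.
\end{theorem}

The two local results of~\cite{AP16}, Theorems~2.5 and~2.6 there, come out
of the same system of equations. They require none
of~\eqref{small}--\eqref{strong}.

\begin{theorem}[Pulemotov]\label{thm_local}
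For every $\tau\in(0,\sigma)$, some $\mathcal G$-invariant metric on $M$
satisfies~\eqref{PRC} near the orbit $\{r=\tau\}$. Also, some
$\mathcal G$-invariant metric on $M$ satisfies~\eqref{PRC} near
$\partial M$ and induces $R$ on $\partial M$.
\end{theorem}

\begin{remark}
Hypothesis~\ref{hyp} serves only to make $T$, $R$ and $\Ric(g_x)$
diagonal. Our proofs therefore also cover the case, considered
in~\cite{AP16}, where $\mathcal G/\mathcal H$ is a torus and $T$ and $R$
are assumed diagonal. In that case, all the $\lambda_i$ vanish.
\end{remark}

\section{The proofs}

\subsection{Preparatory material}

Let $h,f_1,\ldots,f_n$ be smooth positive functions of $r$, and set
\begin{align}\label{metric}
G=h^2\,dr\otimes dr+\sum_if_i^2Q_i,\qquad y_i=\frac{f_i'}{hf_i}.
\end{align}
The $y_i$ are the principal curvatures of the orbits. The next formula is
well known; cf.~\cite[Proposition~1.14]{GZ02}. We derive it for
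completeness.

\begin{lemma}\label{lem_Ricci}
The metric~\eqref{metric} satisfies
\begin{align*}
\Ric(G)=&-h^2\sum_kd_k\bigg(\frac{y_k'}h+y_k^2\bigg)dr\otimes dr\\
&+\sum_i\bigg(\lambda_i(f)-\frac{y_i'}h-y_i\sum_kd_ky_k\bigg)f_i^2Q_i.
\end{align*}
\end{lemma}

\begin{proof}
Let $N=h^{-1}\partial_r$ and $g=g_{f(r)}$. The shape operator $L$ of an
orbit is invariant and acts on $\mathfrak p_i$ as multiplication by
$y_i$. Write $\dot L=h^{-1}L'$. For $X,Y$ tangent to the orbit, the
Riccati, Gauss and Codazzi equations of a family of equidistant
hypersurfaces read (see, e.g.,~\cite[Section~2]{EW00})
\begin{align*}
\Ric(G)(N,N)&=-\tr\dot L-\tr L^2,\\
\Ric(G)(X,Y)&=\Ric(g)(X,Y)-g\big(\dot LX+(\tr L)LX,Y\big),\\
\Ric(G)(X,N)&=g(\Div L,X)-X(\tr L).
\end{align*}
The first two give the stated terms. Since $\tr L$ is constant on the
orbit, it remains to check that $\Div L=0$ at the base point. Take
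$X\in\mathfrak p_i$ and $Y\in\mathfrak p$, and let $X^*,Y^*$ be the
Killing fields of $g$ they generate. At the base point,
\begin{align*}
g(\nabla_{X^*}X^*,Y^*)=-g(\nabla_{Y^*}X^*,X^*)=g([X^*,Y^*],X^*)
=-f_i^2Q([X,Y],X)=0,
\end{align*}
so $\nabla_XX^*=0$. By invariance, $LX^*=y_iX^*$ along the curve
$t\mapsto\exp(tX)\mathcal H$. Differentiating at $t=0$ gives
$(\nabla_XL)X=0$. Now sum over a $g$-orthonormal basis adapted to the
splitting of $\mathfrak p$.
\end{proof}

For $x\in(0,\infty)^n$ and $y,z\in\mathbb R^n$, define
\begin{align*}
P_i(x,z)&=\frac{z_i}{x_i^2}-\lambda_i(x),\\
E(x,y,z)&=\sum_kd_kP_k(x,z)+\Big(\sum_kd_ky_k\Big)^2-\sum_kd_ky_k^2.
\end{align*}
On the open set $\Omega=\{E>0\}\subset(0,\infty)^n\times\mathbb R^{2n}$,
we have the smooth map $F:\Omega\to\mathbb R^{2n}$ given by
\begin{align*}
F(x,y,z)=E(x,y,z)^{-1/2}
\Big(x_iy_i,\;-P_i(x,z)-y_i\sum_kd_ky_k\Big)_{i=1}^n.
\end{align*}
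We will solve the system $(f',y')=F(f,y,\phi)$, that is,
\begin{align}\label{system}
f_i'=hf_iy_i,\qquad
y_i'=-h\Big(P_i(f,\phi)+y_i\sum_kd_ky_k\Big),
\end{align}
where $h$ stands for $E(f,y,\phi)^{-1/2}$.

\begin{lemma}\label{lem_system}
If $(f,y)$ solves~\eqref{system} on an interval, then the metric $G$
in~\eqref{metric} with $h=E(f,y,\phi)^{-1/2}$ is smooth and satisfies
$\Ric(G)=T$ over that interval.
\end{lemma}

\begin{proof}
The solution is smooth because $F$ and $\phi$ are. The first equation
in~\eqref{system} says that $y$ has the same meaning as
in~\eqref{metric}. Substitute the second into Lemma~\ref{lem_Ricci}. The
coefficient of $Q_i$ becomes $(\lambda_i+P_i)f_i^2=\phi_i$, and that of
$dr\otimes dr$ becomes $h^2E=1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_main} and~\ref{thm_strong}}

We use the maximum norm $|\cdot|$ and the Poincar\'e--Miranda
theorem~\cite{WK97}: \emph{a continuous map
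$\Phi:[-\epsilon,\epsilon]^n\to\mathbb R^n$ has a zero provided that, for
each $i$, we have $\pm\Phi_i(v)\ge0$ whenever $v_i=\pm\epsilon$.} (To see
this, compose $v\mapsto v-\Phi(v)$ with the nearest-point projection onto
the cube and take a Brouwer fixed point.)

\begin{proof}[Proof of Theorem~\ref{thm_strong}]
The set
\begin{align*}
K=\big\{(x,0,z)\,\big|\,x\in[\omega_1,\omega_2]^n,~|z|\le\alpha,~
E(x,0,z)\ge\delta\big\}
\end{align*}
is a compact subset of $\Omega$. Choose $\epsilon>0$ so that the compact
set $K_\epsilon=K+\big([-2\epsilon,2\epsilon]^{2n}\times\{0\}\big)$ also
lies in $\Omega$. Then choose $C,m>0$ so that
\begin{align*}
|F|\le C\qquad\text{and}\qquad x_iE^{-1/2}\ge m,\quad i=1,\ldots,n,
\qquad\text{on }K_\epsilon.
\end{align*}
Put $\kappa=\frac\epsilon2\min\{C^{-1},m\}$. These numbers depend only on
$\alpha,\omega_1,\omega_2$ and $\delta$.

Assume~\eqref{bounds} and~\eqref{strong}. Then $(a,0,\phi(r))\in K$ for
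every $r$. Hence the box
$B=\{(x,y)\,|\,|x-a|\le2\epsilon,~|y|\le2\epsilon\}$ satisfies
$B\times\{\phi(r)\}\subset K_\epsilon$ for every $r$. Given
$v\in[-\epsilon,\epsilon]^n$, let $(f^v,y^v)$ be the solution
of~\eqref{system} with initial value $(a,v)$ at $r=0$. While this
solution stays in $B$, its speed is at most $C$, so it moves by at most
$C\sigma\le\epsilon/2$. It therefore never reaches $\partial B$. Thus it
exists on all of $[0,\sigma]$, depends continuously on $v$, and obeys
$|y^v-v|\le\epsilon/2$.

If $v_i=\pm\epsilon$, then $\pm y_i^v\ge\epsilon/2$ throughout
$[0,\sigma]$, and so
\begin{align*}
\pm\big(f_i^v(\sigma)-a_i\big)=\int_0^\sigma E^{-1/2}f_i^v\,(\pm y_i^v)\,dr
\ge\frac{m\epsilon\sigma}2\ge\kappa\sigma\ge|b_i-a_i|.
\end{align*}
Consequently, the Poincar\'e--Miranda theorem applies to
$\Phi(v)=f^v(\sigma)-b$. For some $v$, we have $f^v(0)=a$ and
$f^v(\sigma)=b$, and Lemma~\ref{lem_system} provides the required metric.
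\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Only the values of $\rho_0$ and $\sigma_0$ with $\omega_1\le\omega_2$
matter. Let $\rho_0$ be any positive function such that
\begin{align}\label{rho}
\delta=\frac{\rho_0(\omega_1,\omega_2)}{\omega_2^2}
-\max_{[\omega_1,\omega_2]^n}S>0;
\end{align}
for example, $\rho_0=\omega_2^2\big(1+\max_{[\omega_1,\omega_2]^n}|S|\big)$.
Set $\sigma_0=\kappa(\alpha,\omega_1,\omega_2,\delta)/(1+c_2)$.
Then~\eqref{small} gives $\sigma\le\kappa$ and
$|a_i-b_i|\le\kappa\sigma$, while~\eqref{large} gives
\begin{align*}
\sum_kd_k\frac{\phi_k}{a_k^2}
\ge\sum_kd_k\bigg(\frac{\max\{\phi_k,0\}}{\omega_2^2}
+\frac{\min\{\phi_k,0\}}{\omega_1^2}\bigg)
>\frac{\rho_0(\omega_1,\omega_2)}{\omega_2^2}\ge S(a)+\delta.
\end{align*}
Hence Theorem~\ref{thm_strong} applies.
\end{proof}

\begin{remark}
As in~\cite{AP16}, the constants can be made explicit. The standard
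formula for the Ricci curvature of $g_x$ (see~\cite[Section~1]{GZ02}) is
\begin{align*}
\lambda_i(x)=\frac{\beta_i}{2x_i^2}
+\sum_{k,l}\gamma_{i,k}^l\frac{x_i^4-2x_k^4}{4x_i^2x_k^2x_l^2},
\end{align*}
with nonnegative constants $\beta_i$ and $\gamma_{i,k}^l$. Dropping the
negative terms, we find
\begin{align*}
\omega_2^2\max_{[\omega_1,\omega_2]^n}S\le
\sum_id_i\bigg(\frac{\beta_i\omega_2^2}{2\omega_1^2}
+\sum_{k,l}\gamma_{i,k}^l\frac{\omega_2^6}{4\omega_1^6}\bigg).
\end{align*}
The positive function $\rho_0$ used in~\cite{AP16} is twice the
right-hand side. It thus satisfies~\eqref{rho}, and our proof works with
it. As for $\kappa$, let $\Lambda\ge1$ bound all $|P_i|$ and
$\sum_j|\partial P_i/\partial x_j|$ on
$[\omega_1/2,2\omega_2]^n\times[-\alpha,\alpha]^n$, and take
\begin{align*}
\epsilon=\min\bigg\{\frac{\omega_1}4,\frac12,\frac\delta{8D\Lambda}\bigg\}.
\end{align*}
On $K_\epsilon$, we then have
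$\delta/2\le\delta-2\epsilon D\Lambda-4\epsilon^2D\le E\le D\Lambda+D^2$.
One may therefore use $C=(2\omega_2+\Lambda+D)\sqrt{2/\delta}$ and
$m=\frac12\omega_1(D\Lambda+D^2)^{-1/2}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_local}}

Fix $\tau\in[0,\sigma]$ and $x\in(0,\infty)^n$. As in~\cite{AP16}, we
prescribe a large second fundamental form. For $v=(t,\ldots,t)$,
\begin{align*}
E(x,v,\phi(\tau))=E(x,0,\phi(\tau))+D(D-1)t^2,
\end{align*}
and this is positive when $t$ is large because $D\ge2$.
System~\eqref{system} then has a solution near $\tau$ with value $(x,v)$
at $\tau$. By Lemma~\ref{lem_system}, it yields an invariant metric that
satisfies~\eqref{PRC} near $\{r=\tau\}$ and induces $g_x$ on that orbit.
Patching this metric with $dr\otimes dr+g_x$ by a cutoff function of $r$
proves the first assertion. For the second, perform the construction with
$(\tau,x)=(0,a)$ and $(\tau,x)=(\sigma,b)$ on disjoint neighbourhoods of
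the two boundary orbits, and patch in the same way. \qed

\end{document}
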